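# $B\to D_1(2420)$ and $B\to D_1'(2430)$ form factors from light-cone sum rules with spin-projected currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive light-cone sum rules (LCSRs) that determine all $B\to D_1$ and $B\to D_1'$ form factors uniquely and without input from measured $B$-decay rates. We construct two local currents, each of which interpolates only one of the two axial mesons at finite $c$-quark mass. The separation holds to all orders in the spin-independent $1/m_c$ corrections, and is broken by radiative corrections and by the coupling of the charm spin to gluons. It implies two linear relations among the decay constants, which neither of the two previously found solutions satisfies. We also sum the kinematic higher-twist terms of the $B$-to-vacuum correlator. The resulting one-dimensional integrals cover the whole semileptonic region and have the correct heavy-quark limit. We find $\mathcal B(B\to D_1'\ell\nu)/\mathcal B(B\to D_1\ell\nu)\simeq0.2$, compared with the measured $0.30\pm0.08$ and earlier central values of 2.5 and 3, and $R(D_1)\simeq0.08$. The absolute rates at this order are about twice the measured ones.

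## 1 Introduction

Semileptonic $B$ decays to orbitally excited charmed mesons make up a sizeable part of the inclusive $b\to c$ rate. They are also a background in measurements of $R(D^{(*)})$, and they provide lepton-flavour universality (LFU) tests of their own. The two mesons with $J^P=1^+$ are especially difficult to treat, because they are almost degenerate. Their masses and widths, as quoted in Ref. [1], are

$$
\begin{aligned}
m_{D_1}&=2422.1\pm0.6\ \text{MeV}, &\Gamma_{D_1}&=31.3\pm1.9\ \text{MeV},\\
m_{D_1'}&=2412\pm9\ \text{MeV}, &\Gamma_{D_1'}&=314\pm29\ \text{MeV}.
\end{aligned}\tag{1.1}
$$

In Heavy Quark Effective Theory (HQET), the light degrees of freedom have angular momentum $j=3/2$ in the narrow state and $j=1/2$ in the broad one [2]. Currents that select $j$ in the static limit are known [3], as is the structure of the form factors through order $1/m_{c,b}$ [4,5].

At finite $m_c$, the form factors were calculated by Gubernari, Khodjamirian, Mandal and Mannel [1], using LCSRs with $B$-meson distribution amplitudes (DAs) [6]. They employed two currents, each coupling to both mesons. Three two-point sum rules then constrain four decay constants. The remaining parameter was fitted to the $B\to D_1\ell\nu$ width, which gave two solutions with very different form factors. Since the higher-twist terms are large at $q^2\geq0$, the results were extrapolated from $q^2\le-5\ \text{GeV}^2$. The ambiguity, the need for experimental input and the relation to HQET were left as open problems.

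Zhang and Huang [7] have since computed the $O(\alpha_s)$ corrections in soft-collinear effective theory. They also combine currents with coefficients given by ratios of decay constants, which they determine with the help of the equations of motion. Their sum rules hold at leading power and large recoil. They require a subtraction of the ground-state mesons and an extrapolation in $q^2$.

In this paper we separate the two mesons at the operator level, with coefficients that contain no decay constant. This removes both the fit and the twofold ambiguity. We then evaluate the two-particle contribution without truncating the twist expansion, so that no extrapolation is needed, and obtain the Isgur–Wise functions as a limit. We work at leading order in $\alpha_s$, so the radiative corrections of Ref. [7] remain complementary to our results.

Several ingredients come from earlier work. Our currents extend the static ones of Ref. [3] to finite mass. Equations of motion were used to fix local $1/m_Q$ corrections to ground-state decay constants in Ref. [8]. A $j=3/2$ decay constant generated by quark motion appears in quark models [9], and a vanishing off-diagonal correlator was used to estimate axial-meson mixing angles in Ref. [10]. The on-shell representation of the $B$-meson matrix element is taken from Ref. [11].

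Section 2 introduces the currents and their two-point sum rules. The LCSRs are derived in Section 3 and evaluated in Section 4. The appendices contain the traces (A), the intermediate numbers (B) and the decay width (C).

## 2 Two-point QCD sum rules with spin-projected currents

We set $m\equiv m_c$, neglect the light-quark mass, and work in the rest frame of the charmed state, whose energy is $W=\sqrt s$. We use

$$
E=\frac{W^2-m^2}{2W},\qquad \eta=\frac{W-m}{W+m}. \tag{2.1}
$$

For a real unit vector $\boldsymbol\varepsilon$, define

$$
A=\bar q\,(\boldsymbol\gamma\cdot\boldsymbol\varepsilon)\gamma_5\,c,\qquad
T=\bar q\,(\boldsymbol\gamma\cdot\boldsymbol\varepsilon)\gamma_5\gamma^0c . \tag{2.2}
$$

At zero three-momentum these operators annihilate only $1^+$ states, so the $D$ and $D^*$ mesons do not contribute. Our interpolating currents are

$$
J_{1/2}=A+T,\qquad J_{3/2}=(\hat W+2m)A-(2\hat W+m)T, \tag{2.3}
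$$

where $\hat W=i\partial_0$ is a total derivative.

### 2.1 Separation of the two mesons

In the Dirac representation, write $c=(h,H)^T$ and $\bar q=(\bar q_1,\bar q_2)$. With $\sigma_\varepsilon=\boldsymbol\sigma\cdot\boldsymbol\varepsilon$, introduce

$$
A_+=\bar q_1\sigma_\varepsilon h,\qquad A_-=-\bar q_2\sigma_\varepsilon H,\qquad S_+=\bar q_1h,\qquad S_-=\bar q_2H .
$$

Then $A=A_++A_-$ and $T=A_+-A_-$, so that

$$
J_{1/2}=2A_+,\qquad J_{3/2}=3(\hat W+m)A_--(\hat W-m)A_+ . \tag{2.4}
$$

We eliminate the lower components as in the tree-level derivation of HQET [12], but do not truncate in $1/m$. With the kinetic momentum $\boldsymbol\pi$, the Dirac equation gives

$$
H=\sigma_kQ_kh,\qquad Q_k=(iD_0+m)^{-1}\pi_k ,
$$

$$
\big(iD_0-m-\pi_kQ_k-V_{\rm spin}\big)h=0,\qquad V_{\rm spin}=i\epsilon_{kln}\sigma_n\pi_kQ_l . \tag{2.5}
$$

The operator $V_{\rm spin}$ vanishes when covariant derivatives commute. Every term in it therefore contains a gluon field strength, starting with the chromomagnetic operator.

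**Our approximation is to neglect insertions of $V_{\rm spin}$ and the $O(\alpha_s)$ matching corrections.** The charm spin $\mathbf S_c$ is then conserved, and so is $\mathbf j=\mathbf J-\mathbf S_c$. We now show that, for $1^+$ states of any energy,

$$
\langle0|J_{1/2}|j=\tfrac32\rangle=0,\qquad \langle0|J_{3/2}|j=\tfrac12\rangle=0 . \tag{2.6}
$$

Under rotations generated by $\mathbf j$, the operator $\bar q_{1\alpha}h_\beta$ transforms only through the index $\alpha$. It carries $j=1/2$, which proves the first equation.

For the second, take a $j=1/2$ multiplet with light spinor $\xi^\dagger$ and charm spinor $\varphi$. Since $Q_k$ does not act on the charm spin, the Wigner–Eckart theorem gives

$$
\langle0|\bar q_{1\alpha}h_\beta|\xi,\varphi\rangle=c_1\,\xi^\dagger_\alpha\varphi_\beta,\qquad
\langle0|\bar q_{2\alpha}Q_kh_\beta|\xi,\varphi\rangle=c_2\,(\xi^\dagger\sigma_k)_\alpha\varphi_\beta .
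$$

The $0^+$ and $1^+$ members correspond to $\varphi\xi^\dagger\to1/\sqrt2$ and $\sigma_\varepsilon/\sqrt2$. Using $\sigma_k\sigma_k=3$ and $\sigma_k\sigma_\varepsilon\sigma_k=-\sigma_\varepsilon$, we find

$$
\langle0|S_+|0^+\rangle=\langle0|A_+|1^+\rangle=\sqrt2c_1,\qquad
\langle0|S_-|0^+\rangle=3\langle0|A_-|1^+\rangle=3\sqrt2c_2 . \tag{2.7}
$$

The QCD Ward identity $i\partial^\mu(\bar q\gamma_\mu c)=m\,\bar qc$, applied to the $0^+$ member, reads $W(c_1-3c_2)=m(c_1+3c_2)$. Hence $c_2=\eta c_1/3$. Inserting this into Eq. (2.4) proves the second equation in (2.6).

We now translate to the currents of Ref. [1], $J^{(1)}_\mu=m\bar c\gamma_\mu\gamma_5q$ and $J^{(2)}_\mu=i\bar c\gamma_5\overleftrightarrow D_\mu q$. Their couplings to a meson $R$ are $m_R^2f_R$ and $m_R^2g_R$. The identity $2D_\mu=\{\gamma_\mu,\gamma\cdot D\}$ and the two Dirac equations give, for the components along $\boldsymbol\varepsilon$,

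$$
J^{(1)\dagger}=mA,\qquad J^{(2)\dagger}=mA-\hat WT . \tag{2.8}
$$

Identifying $D_1$ with $j=3/2$ and $D_1'$ with $j=1/2$, Eq. (2.6) becomes

$$
\boxed{\ g_{D_1}=\frac{m_{D_1}+m}{m}\,f_{D_1},\qquad
g_{D_1'}=-\frac{m_{D_1'}^2-m^2}{m\,(2m_{D_1'}+m)}\,f_{D_1'}\ } \tag{2.9}
$$

These relations supply the information missing in Ref. [1]. Being linear, they leave no discrete ambiguity beyond the signs of the states.

The argument can be tested on the ground state by replacing $\bar q\to\bar q\gamma_5$. It gives $f^T_{D^*}/f_{D^*}=(m_{D^*}+2m)/(2m_{D^*}+m)\simeq0.85$ for $m=1.205$ GeV. The lattice value at 2 GeV is $0.91(4)$ [13].

### 2.2 Hadronic representation and residual mixing

The operator $V_{\rm spin}$ is formally of order $1/m$. The splitting $m_{D_2^*}-m_{D_1}\simeq39$ MeV suggests that it is small for these states, but near-degeneracy could enhance its effect. The narrow $D_1$ width is known to limit this possibility (see, e.g., Ref. [5]).

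To quantify the limit, consider a two-state model. Its effective Hamiltonian has diagonal entries $m_j-i\Gamma_j/2$, with $\Gamma_{3/2}<\Gamma_{1/2}$, and an off-diagonal entry $V$. We take $V$ real, since the unmixed states decay into different $D^*\pi$ partial waves. The eigenvectors are $(1,\delta)$ for $D_1$ and $(-\delta,1)$ for $D_1'$. The expectation values of the absorptive part give

$$
\Gamma_{D_1}=\frac{\Gamma_{3/2}+|\delta|^2\Gamma_{1/2}}{1+|\delta|^2},\qquad
\Gamma_{D_1'}=\frac{\Gamma_{1/2}+|\delta|^2\Gamma_{3/2}}{1+|\delta|^2}.
$$

Thus $|\delta|<1$ and $\Gamma_{D_1}-|\delta|^2\Gamma_{D_1'}=(1-|\delta|^2)\Gamma_{3/2}\geq0$. Moreover, the difference of the complex eigenvalues is $V(\delta+1/\delta)$, which constrains the phase of $\delta$. With the central values (1.1),

$$
|\delta|^2\le\frac{\Gamma_{D_1}}{\Gamma_{D_1'}}\simeq0.10,\qquad
\frac{|{\rm Re}\,\delta|}{|{\rm Im}\,\delta|}\le\frac{2|m_{D_1}-m_{D_1'}|}{\Gamma_{D_1'}-\Gamma_{D_1}}\simeq0.07 . \tag{2.10}
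$$

In this model the mixing is small and nearly imaginary, so it affects rates mainly at second order. The estimate does not cover admixtures of more distant states. We set $\delta=0$ below.

All our correlators have the form

$$
i\int_{x^0>0}d^4x\,e^{ip_0x^0}\langle0|J_j(x)\,\mathcal O(0)|\Psi\rangle=\int dW\,\frac{\rho(W)}{W-p_0}, \tag{2.11}
$$

up to subtractions, with $\rho=\sum_n\delta(s-m_n^2)\langle0|J_j|n\rangle\langle n|\mathcal O|\Psi\rangle$. We integrate over $p_0$ with the weight $2p_0e^{-p_0^2/M^2}$ along two rays just inside $\arg p_0=\pm\pi/4$. This contour stays away from the cut and yields the usual Borel moment $\int ds\,e^{-s/M^2}\rho$. Odd powers of $W$ therefore cause no difficulty.

For the two-point function, $\mathcal O=J_j^\dagger$ and $|\Psi\rangle=|0\rangle$. Each current couples to one resonance, with $d_j=\langle0|J_j|R\rangle$, and this resonance contributes $\kappa_Rd_j^2e^{-m_R^2/M^2}$. Following Ref. [1], we take $\kappa_{D_1}=1$ and

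$$
\kappa_{D_1'}=\frac1\pi\int_{(m_{D^*}+m_\pi)^2}^{s_0}ds\,\frac{\gamma(s)\,e^{(m_{D_1'}^2-s)/M^2}}{(s-m_{D_1'}^2)^2+\gamma(s)^2}. \tag{2.12}
$$

Here $s_0$ is the duality threshold, and $\gamma(s)\propto\lambda^{1/2}(s,m_{D^*}^2,m_\pi^2)$ is normalized to $m_{D_1'}\Gamma_{D_1'}$ on resonance.

### 2.3 OPE and two-point sum rules

At leading order the cut consists of an antiquark with momentum $l=E(1,\mathbf n)$ and a charm quark with $k=(E_c,-E\mathbf n)$, where $E_c+m=(W+m)^2/2W$. With $\sigma_n=\boldsymbol\sigma\cdot\mathbf n$,

$$
(\gamma\cdot l)\gamma_5=-E\begin{pmatrix}1\\ \sigma_n\end{pmatrix}(\sigma_n,\,-1),\qquad
\gamma\cdot k+m=(E_c+m)\begin{pmatrix}1\\-\eta\sigma_n\end{pmatrix}(1,\,\eta\sigma_n). \tag{2.13}
$$

The vertices reduce to $A_+\to\sigma_n\sigma_\varepsilon$ and $A_-\to-\eta\sigma_\varepsilon\sigma_n$. Therefore

$$
J_j\to2N_jY_j,\qquad Y_j=a_j\,\mathbf n\cdot\boldsymbol\varepsilon+ib_j\,\boldsymbol\sigma\cdot(\mathbf n\times\boldsymbol\varepsilon), \tag{2.14}
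$$

where $(N_j,a_j,b_j)=(1,1,1)$ for $j=1/2$ and $(W-m,-2,1)$ for $j=3/2$.

The angular average of ${\rm tr}\,Y_jY_{j'}^\dagger$ is $\frac23(a_ja_{j'}+2b_jb_{j'})$. The off-diagonal spectral density thus vanishes at every $s$, which checks Eq. (2.6) independently. Including the spinor factor $E(E_c+m)$ and the colour and phase-space factor $3E/(8\pi^2W)$, we get

$$
\rho_{1/2}^{\rm pert}=\frac{3E^2(W+m)^2}{2\pi^2W^2},\qquad \rho_{3/2}^{\rm pert}=\frac{12E^4}{\pi^2}. \tag{2.15}
$$

The same result follows from Eq. (2.8) and the three perturbative densities of Ref. [1].

For $m\to\infty$, these densities are 4 and 24 times those in Eqs. (30) and (34) of Ref. [3]. Rescaling the condensate terms of those equations gives

$$
\begin{aligned}
\rho_{1/2}^{\rm cond}&=2\langle\bar qq\rangle\Big[\delta(W-m)-\frac{m_0^2}{16}\delta''(W-m)\Big],\\
\rho_{3/2}^{\rm cond}&=-2m_0^2\langle\bar qq\rangle\,\delta(W-m)-\frac32\langle GG\rangle\,\theta(W-m),
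\end{aligned}\tag{2.16}
$$

where $\langle GG\rangle=\langle\frac{\alpha_s}{\pi}G^2\rangle$ and $m_0^2\langle\bar qq\rangle$ is the quark-gluon condensate. The dimension-three term has no $1/m$ correction, since the charm quark is at rest. The smaller terms of dimension four and five are kept only at leading order in $1/m$.

Semi-global quark-hadron duality now gives one sum rule per meson:

$$
\kappa_Rd_j^2=\int_{m^2}^{s_0}ds\,e^{(m_R^2-s)/M^2}\big(\rho_j^{\rm pert}+\rho_j^{\rm cond}\big), \tag{2.17}
$$

with the distributions at $W=m$ included in full. Equations (2.3), (2.6) and (2.8) then yield

$$
g_{D_1}=\frac{d_{3/2}}{3m_{D_1}^2},\qquad g_{D_1'}=-\frac{(m_{D_1'}-m)\,d_{1/2}}{3m_{D_1'}^2}, \tag{2.18}
$$

and Eq. (2.9) fixes the other two decay constants.

## 3 LCSRs for the $B\to D_1^{(\prime)}$ form factors

### 3.1 Hadronic representation of the $B$-to-vacuum correlator

In Eq. (2.11) we now take $\mathcal O=\bar c\,\Gamma b$ and $|\Psi\rangle=|\bar B(v)\rangle$, with

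$$
v=(w,0,0,\beta),\qquad\beta=\sqrt{w^2-1}.
$$

The dispersion relation is written at fixed recoil $w$. At the pole, $q^2=m_B^2+m_R^2-2m_Bm_Rw$. The resonance contribution to the Borel moment is $\kappa_Rd_je^{-m_R^2/M^2}\langle R|\bar c\,\Gamma b|\bar B\rangle$.

We use the form factors of Refs. [4,5]. With $u=(1,\mathbf 0)$,

$$
\frac{\langle D_1|\bar c\gamma^\mu b|\bar B\rangle}{\sqrt{m_Bm_{D_1}}}=f_{V_1}\varepsilon^{*\mu}+(f_{V_2}v^\mu+f_{V_3}u^\mu)\,\varepsilon^*\!\cdot v,\qquad
\frac{\langle D_1(\boldsymbol\varepsilon=\hat{\mathbf x})|\bar c\gamma^2\gamma_5b|\bar B\rangle}{\sqrt{m_Bm_{D_1}}}=i\beta f_A . \tag{3.1}
$$

For $D_1'$ we replace $f_i\to g_i$. The conversion to $V_{0,1,2}^{BR}$ and $A^{BR}$ is given in Appendix C of Ref. [1].

### 3.2 Light-cone OPE of the $B$-to-vacuum correlator

As in Ref. [1], we treat the $b$ quark as static and neglect three-particle DAs and radiative corrections. The two-particle matrix element then obeys the free Dirac equation for the light quark. Its Fourier transform is supported on $l^2=0$ and has a single Dirac structure [11]:

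$$
\langle0|\bar q_\alpha(x)h_{v\beta}(0)|\bar B\rangle=-\frac{if_Bm_B}{4}\int\frac{d^3l}{4\pi l^0}\,e^{-il\cdot x}\,\psi(v\cdot l)\,\big[(1+\gamma\cdot v)(\gamma\cdot l)\gamma_5\big]_{\beta\alpha}. \tag{3.2}
$$

On the light cone this gives

$$
\phi_+(\omega)=\frac\omega2\int_{\omega/2}^\infty dE\,\psi(E),\qquad
\phi_-(\omega)=\frac12\int_{\omega/2}^\infty dE\,(2E-\omega)\psi(E). \tag{3.3}
$$

Thus $\psi$ is fixed by the leading-twist DA, and $\phi_-$ has its Wandzura–Wilczek form. Off the light cone, Eq. (3.2) contains the kinematic terms of every twist.

We treat $\phi_+$ as an input. We do not impose the gluon-free $b$-quark equation of motion, which would fix its shape [14]. The twist-four DA implied by Eq. (3.2) therefore differs from the model used in Ref. [1].

We insert Eq. (3.2) and the free charm propagator into Eq. (2.11). The integral over $\mathbf x$ sets $\mathbf k=-\mathbf l$, and $dW=(W/E_c)\,dE$. Using Eqs. (2.13) and (2.14), and absorbing a common phase into the meson state, we obtain

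$$
\rho_j^\Gamma=f_Bm_B\,N_j\frac{E^2(W+m)^2}{4W^2}\,K_j^\Gamma,
$$

$$
K_j^\Gamma=\frac12\int\frac{d\Omega_n}{4\pi}\,\psi\big(E(w-\beta n_z)\big)\,{\rm Tr}\left[\begin{pmatrix}1\\ \sigma_n\end{pmatrix}Y_j\,(1,\,\eta\sigma_n)\,\Gamma\,(1+\gamma\cdot v)\right]. \tag{3.4}
$$

This formula holds for any $\Gamma$. The angular integral, worked out in Appendix A, involves only three Legendre moments:

$$
\chi_L(E,w)=\frac1{2\beta^L}\int_{-1}^1dz\,P_L(z)\,\psi\big(E(w-\beta z)\big),\qquad L=0,1,2. \tag{3.5}
$$

For smooth $\psi$ they are regular at $w=1$. The exponential model $\phi_+=\omega e^{-\omega/\lambda_B}/\lambda_B^2$ corresponds to $\psi=4e^{-2E/\lambda_B}/\lambda_B^3$, and gives

$$
\chi_L=\frac4{\lambda_B^3}\,e^{-yw}\,\frac{i_L(y\beta)}{\beta^L},\qquad y=\frac{2E}{\lambda_B}, \tag{3.6}
$$

where $i_L$ are the modified spherical Bessel functions.

### 3.3 Light-cone sum rules

Define the duality integral

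$$
\langle F\rangle_j=\frac{f_B}{\kappa_Rd_j}\sqrt{\frac{m_B}{m_R}}\int_{m^2}^{s_0}ds\,e^{(m_R^2-s)/M^2}\,N_j\frac{E^2(W+m)^2}{4W^2}\,F . \tag{3.7}
$$

Matching Eq. (3.4) onto Eq. (3.1) gives our main result:

$$
\boxed{\begin{aligned}
f_{V_1}&=(w^2-1)X+(w+1)Z, & g_{V_1}&=(w-1)X'+(w+1)Z',\\
f_{V_2}&=3X+U, & g_{V_2}&=-2U',\\
f_{V_3}&=(2-w)X-Z-U, & g_{V_3}&=-X'-Z'+2U',\\
f_A&=(w+1)X+Z, & g_A&=X'+Z',
\end{aligned}} \tag{3.8}
$$

where

$$
\begin{aligned}
X&=\langle\chi_1-(w-1)\chi_2\rangle_{3/2}, & X'&=\langle(w+1)\chi_1-\chi_0\rangle_{1/2},\\
Z&=\big\langle\eta\big[\tfrac13(4\chi_0-\beta^2\chi_2)-(w-1)\chi_1\big]\big\rangle_{3/2}, &
Z'&=\big\langle\eta\big[\tfrac13(\chi_0+2\beta^2\chi_2)-(w-1)\chi_1\big]\big\rangle_{1/2},\\
U&=\langle\eta[\chi_1-(w+1)\chi_2]\rangle_{3/2}, & U'&=\langle\eta[\chi_1-(w+1)\chi_2]\rangle_{1/2}.
\end{aligned}\tag{3.9}
$$

Together with Eq. (2.17), these expressions determine all eight form factors at every $w$.

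To take the heavy-quark limit, set $m_R=m+\bar\Lambda_j$, $\sqrt{s_0}=m+E_0$, $M^2=2m\,t$ and $\kappa_R=1$. We also write $d_{3/2}^2=48mF_{3/2}^2$ and $d_{1/2}^2=8mF_{1/2}^2$, where $F_j$ are the static couplings of Ref. [3]. Since $\eta\to0$, only $X$ and $X'$ survive. Up to the sign of the $D_1$ state, Eq. (3.8) reduces to the symmetry relations of Ref. [4], with Isgur–Wise functions $\tau=\sqrt6X$ and $\zeta=X'$ given by

$$
\begin{aligned}
\tau(w)&=\frac{f_B\sqrt{m_B}}{\sqrt2F_{3/2}}\int_0^{E_0}dE\,E^3e^{(\bar\Lambda_{3/2}-E)/t}\,[\chi_1-(w-1)\chi_2],\\
\zeta(w)&=\frac{f_B\sqrt{m_B}}{\sqrt2F_{1/2}}\int_0^{E_0}dE\,E^2e^{(\bar\Lambda_{1/2}-E)/t}\,[(w+1)\chi_1-\chi_0].
\end{aligned}\tag{3.10}
$$

The symmetry relations hold for any DA, Borel parameter and threshold.

## 4 Numerical analysis and predictions

The numbers below were obtained by hand, using the quadrature of Appendix B. We give central values and the main parametric sensitivities, but no statistical error analysis.

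### 4.1 Inputs and decay constants

We adopt the inputs of Ref. [1]:

$$
m=1.205\ \text{GeV},\quad f_B=189.4\ \text{MeV},\quad\lambda_B=0.46\pm0.11\ \text{GeV},\quad M^2=3.0\pm0.5\ \text{GeV}^2,
$$

$$
\langle\bar qq\rangle=-(0.278\ \text{GeV})^3,\quad m_0^2=0.8\ \text{GeV}^2,\quad\langle GG\rangle=0.012\ \text{GeV}^4 .
$$

The threshold is fixed by differentiating the $j=3/2$ two-point sum rule with respect to $1/M^2$ and requiring it to reproduce $m_{D_1}$. This gives $s_0=8.2\ \text{GeV}^2$, which we use in both channels. In the $j=1/2$ channel it corresponds to a sum-rule mass of 2.6 GeV and to $\kappa_{D_1'}\simeq0.67$.

Equation (2.17) then yields

$$
d_{3/2}^2=(3.78+0.15)\ \text{GeV}^6,\qquad \kappa_{D_1'}d_{1/2}^2=(1.53-0.47)\ \text{GeV}^4, \tag{4.1}
$$

where the second terms are the condensate contributions. The decay constants are listed in Table 1.

| | $f_{D_1}$ | $g_{D_1}$ | $f_{D_1'}$ | $g_{D_1'}$ |
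|---|---|---|---|---|
| this work | $37$ | $113$ | $145$ | $-87$ |
| Ref. [1], sol. 1 | $60\pm20$ | $-110\pm38$ | $-110\pm28$ | $-22\pm31$ |
| Ref. [1], sol. 2 | $95\pm25$ | $0\pm34$ | $5\pm34$ | $-136\pm44$ |

*Table 1: Decay constants in MeV. The overall sign for each meson is conventional.*

The small constant $f_{D_1}$ is the most sensitive to $V_{\rm spin}$. A real admixture of 0.1 would change it by about 15 MeV.

By Eq. (2.8), the coupling of $J_{1/2}$ is proportional to $f_R-mg_R/(m_R+m)$. For the central values of solutions 1 and 2, its magnitude for $D_1$ is 0.9 and 1.9 times that for $D_1'$. In the two-state model this ratio equals $|\delta|\le0.32$. Both solutions therefore require far more mixing than the widths allow in that model.

### 4.2 Form factors, branching fractions and LFU ratios

The form factors are given in Table 2. The last row is close to $q^2=0$.

| $w$ | $f_{V_1}$ | $f_{V_2}$ | $f_{V_3}$ | $f_A$ | $g_{V_1}$ | $g_{V_2}$ | $g_{V_3}$ | $g_A$ |
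|---|---|---|---|---|---|---|---|---|
| 1.00 | 0.37 | 1.51 | 0.39 | 1.23 | 0.28 | 0.16 | −1.29 | 1.14 |
| 1.16 | 0.50 | 1.19 | 0.22 | 1.05 | 0.41 | 0.12 | −1.08 | 0.96 |
| 1.32 | 0.58 | 0.95 | 0.11 | 0.91 | 0.49 | 0.10 | −0.91 | 0.82 |

*Table 2: Central values of the form factors (3.8).*

The normalization $X(1)$ changes by $^{+17}_{-21}\%$ over the range of $\lambda_B$, by $^{+8}_{-5}\%$ over that of $M^2$, and by $^{+8}_{-7}\%$ when $s_0$ varies by $1\ \text{GeV}^2$.

The logarithmic slope of $X$ at zero recoil is $-1.6$. The fits to data in Table VIII of Ref. [5] range from $-1.29\pm0.17$ to $-1.53\pm0.52$. The finite-mass analogues of $\tau_{3/2}(1)$ and $\tau_{1/2}(1)$ are $\sqrt2X(1)=0.74$ and $X'(1)/2=0.50$. Both lie above the static lattice values, $0.528(23)$ and $0.297(26)$ [15].

At $q^2=0$, the leading-power relation in Eq. (2.12) of Ref. [7] implies $f_{V_1}/f_A=m_B/(2m_{D_1})=1.09$. We find $0.65$. The power corrections retained here thus amount to about 40% even at maximal recoil.

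Using Appendix C, $|V_{cb}|=0.041$ and $\tau_{B^+}=1.638$ ps, we obtain Table 3.

| | $\mathcal B(B\to D_1\ell\nu)$ | $\mathcal B(B\to D_1'\ell\nu)$ | ratio |
|---|---|---|---|
| this work | $1.6\%$ | $0.3\%$ | $0.2$ |
| Ref. [1], sol. 1 | fitted | $2.0^{+2.8}_{-1.4}\%$ | $3.0$ |
| Ref. [1], sol. 2 | fitted | $1.7^{+2.1}_{-1.1}\%$ | $2.5$ |
| data [5] | $(0.67\pm0.05)\%$ | $(0.20\pm0.05)\%$ | $0.30\pm0.08$ |

*Table 3: Branching fractions for $\ell=e,\mu$, compared with the data used in Ref. [1].*

The sum rules reproduce the dominance of the narrow state without a fit. Their absolute normalization is high. The $D_1$ rate, with a parametric error of roughly 45%, exceeds the data by a factor 2.4. If the measured $D_1$ rate is used to rescale all form factors by a common factor 0.64, we get $\mathcal B(B\to D_1'\ell\nu)\simeq0.13\%$.

This suggests an origin for the two solutions of Ref. [1]. The three two-point sum rules used there fix the decay constants up to a rotation of the two states. The $D_1$ rate is a quadratic form in the sine and cosine of the rotation angle. Fitting it to a value well below its maximum gives two large angles, one on each side of that maximum.

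For the LFU ratios $R=\Gamma(\tau)/\Gamma(\ell)$ we find

$$
R(D_1)\simeq0.08,\qquad R(D_1')\simeq0.11 . \tag{4.2}
$$

The corresponding values are $0.10\pm0.02$ and $0.10\pm0.03$ in Ref. [1], and $0.070^{+0.028}_{-0.018}$ and $0.159^{+0.032}_{-0.025}$ in Ref. [7].

The zero-recoil relations of HQET [4,5] indicate the size of the omitted terms. At first order they give $f_{V_1}(1)/X(1)=4(\bar\Lambda_{3/2}-\bar\Lambda)/m_c\simeq1.1$ with the parameters of Ref. [5], where $\bar\Lambda$ refers to the ground state. We find $0.70$. Raising $Z$ to close this gap moves $R(D_1)$ from 0.079 to 0.086, and increases the $D_1$ rate by about 40%.

The $D_1'$ observables are less certain. The omitted $1/m_b$ term in $g_{V_1}(1)$ is comparable to the $1/m_c$ term. In addition, mixing at the limit (2.10) could transfer about a tenth of the larger $D_1$ rate to this channel. Our $D_1'$ branching fraction, and the ratio in Table 3, should be trusted only to about a factor of two.

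## 5 Conclusion

We have constructed two local currents that separate the $D_1$ and $D_1'$ mesons at finite charm mass, up to spin-dependent gluon interactions and radiative corrections. They fix all four decay constants and lead to a unique set of $B\to D_1^{(\prime)}$ form factors with no input from $B$-decay rates.

The sum rules (3.8) include the kinematic terms of all twists, need no extrapolation in $q^2$, and reduce to the Isgur–Wise form in the heavy-quark limit. They account for the observed hierarchy of the two rates and give a slope consistent with fits to data.

The absolute normalization is not yet satisfactory. Improving it requires the three-particle contributions, whose size near zero recoil is unknown, together with the $1/m_b$ terms and the radiative corrections to both correlators.

## A Angular integrals and traces

Let $\psi_L=\beta^L\chi_L$ and $\boldsymbol\varepsilon'=\boldsymbol\varepsilon-\mathbf n(\mathbf n\cdot\boldsymbol\varepsilon)$, and drop the index $j$. Then

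$$
\sigma_nY=a(\mathbf n\cdot\boldsymbol\varepsilon)\sigma_n+b\sigma_{\varepsilon'},\qquad
Y\sigma_n=a(\mathbf n\cdot\boldsymbol\varepsilon)\sigma_n-b\sigma_{\varepsilon'},\qquad
\sigma_nY\sigma_n=Y|_{b\to-b}.
$$

Averaging with the weight $\psi$ gives $\mathbf n\to\psi_1\hat{\mathbf z}$ and $(\mathbf n\cdot\boldsymbol\varepsilon)\mathbf n\to c_\varepsilon\boldsymbol\varepsilon$. Here $c_x=(\psi_0-\psi_2)/3$ and $c_z=(\psi_0+2\psi_2)/3$. The matrix to the left of $\Gamma$ in Eq. (3.4) becomes

$$
\begin{pmatrix}\psi_1[a\varepsilon_z+ib\,\boldsymbol\sigma\cdot(\hat{\mathbf z}\times\boldsymbol\varepsilon)]&n_{12}\sigma_\varepsilon\\ n_{21}\sigma_\varepsilon&\eta\psi_1[a\varepsilon_z-ib\,\boldsymbol\sigma\cdot(\hat{\mathbf z}\times\boldsymbol\varepsilon)]\end{pmatrix},
$$

with $n_{12}=\eta[(a+b)c_\varepsilon-b\psi_0]$ and $n_{21}=(a-b)c_\varepsilon+b\psi_0$. The traces, and the form factors that they determine through Eq. (3.1), are as follows.

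| $\Gamma$ | $\boldsymbol\varepsilon$ | $K^\Gamma$ | $\langle K^\Gamma\rangle_j$ |
|---|---|---|---|
| $\gamma^1$ | $\hat{\mathbf x}$ | $\beta b(1-\eta)\psi_1-(w+1)n_{12}-(w-1)n_{21}$ | $f_{V_1}$ |
| $\gamma^3$ | $\hat{\mathbf z}$ | $\beta a(1+\eta)\psi_1-(w+1)n_{12}-(w-1)n_{21}$ | $f_{V_1}-\beta^2f_{V_2}$ |
| $\gamma^0$ | $\hat{\mathbf z}$ | $a[w+1+\eta(w-1)]\psi_1-\beta(n_{12}+n_{21})$ | $-\beta(wf_{V_2}+f_{V_3})$ |
| $-i\gamma^2\gamma_5$ | $\hat{\mathbf x}$ | $b[w+1-\eta(w-1)]\psi_1-\beta(n_{12}+n_{21})$ | $\beta f_A$ |

Solving these four equations for $(a,b)=(-2,1)$, and for $(a,b)=(1,1)$ with $f_i\to g_i$, gives Eqs. (3.8) and (3.9).

## B Evaluation of the integrals

We use four-point Gauss–Legendre quadrature in $W\in[1.205,\,2.865]$ GeV, with $m_B=5.279$ GeV. Equation (3.7) becomes $\langle F\rangle_j\simeq\sum_kC_{j,k}\hat F_k$, where $\hat F=\lambda_B^3F/4$.

| node | 1 | 2 | 3 | 4 |
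|---|---|---|---|---|
| $W$ [GeV] | 1.320 | 1.753 | 2.317 | 2.750 |
| $\eta$ | 0.0456 | 0.1852 | 0.3158 | 0.3906 |
| $y$ | 0.479 | 2.010 | 3.675 | 4.830 |
| $C_{3/2}$ | 0.022 | 2.327 | 7.880 | 5.159 |
| $C_{1/2}$ | 0.450 | 9.85 | 16.43 | 7.74 |

Equation (3.6) then gives the following values.

| $w$ | $X$ | $Z$ | $U$ | $X'$ | $Z'$ | $U'$ |
|---|---|---|---|---|---|---|
| 1.00 | 0.522 | 0.183 | −0.053 | 1.00 | 0.138 | −0.078 |
| 1.16 | 0.409 | 0.164 | −0.040 | 0.83 | 0.127 | −0.061 |
| 1.32 | 0.327 | 0.147 | −0.031 | 0.70 | 0.116 | −0.048 |

A finer subdivision changes $X(1)$ by less than 1% and $X'(1)$ by about 4%. For the rates we interpolate quadratically between these three points.

## C $B\to D_1^{(\prime)}\ell\bar\nu$ decay width

With $r=m_R/m_B$, $\hat q^2=1+r^2-2rw$ and $x_\ell=m_\ell^2/q^2$, the differential width is [5]

$$
\frac{d\Gamma}{dw}=\frac{G_F^2|V_{cb}|^2m_B^5}{48\pi^3}\,r^3\beta\,(1-x_\ell)^2\left\{\Big(1+\frac{x_\ell}2\Big)\Big[H_0^2+2\hat q^2\big(f_{V_1}^2+\beta^2f_A^2\big)\Big]+\frac{3x_\ell}2H_t^2\right\},
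$$

where

$$
H_0=(w-r)f_{V_1}+\beta^2(f_{V_3}+rf_{V_2}),\qquad H_t=\beta\,\big[f_{V_1}+(1-rw)f_{V_2}+(w-r)f_{V_3}\big].
$$

The integral over $w$ of $\beta(1-x_\ell)^2\{\dots\}$ is 0.107 for $D_1$ and 0.021 for $D_1'$ with massless leptons. For $\ell=\tau$ it is 0.0084 and 0.0023, respectively.
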